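\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dic}{\vec{\chi}}
\newcommand{\dt}{\tilde{\Delta}}
\newcommand{\bic}{\overset{\leftrightarrow}{\omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title[A short proof of the $\dt-b$ coloring theorem]
{A short proof of the $\dt-b$ coloring theorem for digraphs, with a linear threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\dt$ be the largest geometric mean of the in- and out-degree of a vertex
of a digraph. Kawarabayashi and Picasarri-Arrieta proved that if $\dt$ is large
in terms of $b$ and every biclique has at most $\dt-2b$ vertices, then the
dichromatic number is at most $\dt-b$. We give a short proof whose only outside
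tools are the Local Lemma and the inequalities of Markov and Chebyshev. It also
lowers the required size of $\dt$ from $2^{\Omega(b^2)}$ to $O(b)$.
\end{abstract}

\maketitle

\section{Introduction}

Digraphs are finite and have no loops or parallel arcs. A \emph{digon} is a pair
of opposite arcs. The \emph{digon graph} of $D$ is the graph $G$ on $V(D)$ whose
edges are the digons. Its cliques are the \emph{bicliques} of $D$, and
$\bic(D)=\omega(G)$. A \emph{dicoloring} is a vertex coloring in which every
color class induces an acyclic subdigraph, and $\dic(D)$ is the least number of
colors in a dicoloring. Put $\dt(D)=\max_v\sqrt{d^+(v)d^-(v)}$.
We give a new proof of the following theorem.

\begin{theorem}[Kawarabayashi and Picasarri-Arrieta \cite{KP26}]\label{thm:KP}
For every $b\in\mathbb Z$ there is $\Delta_b\in\mathbb N$ such that every
digraph $D$ with $\dt(D)\ge\Delta_b$ and $\bic(D)\le\dt(D)-2b$ satisfies
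$\dic(D)\le\dt(D)-b$.
\end{theorem}

\subsection*{Previous work}
For undirected graphs this is a theorem of Reed \cite{Reed}, with $\Delta_b$
linear in $b$. King and Reed \cite{KR} gave a short proof of the bound
$\chi\le\lceil(1-c)(\Delta+1)+c\,\omega\rceil$ for a small $c>0$, and this was
extended to digraphs in \cite{KP25}. Such bounds do not give the coefficient $2$
in Theorem~\ref{thm:KP}. Rabern \cite{Rab} proved the undirected statement by
recoloring, assuming that every vertex lies in a large clique.

The only previous proof of Theorem~\ref{thm:KP} that we know is the original
one. It starts from the dense decomposition lemma of Harutyunyan, Kawarabayashi,
Picasarri-Arrieta and Puig i Surroca \cite{HKPP}. It then develops separate
structure theories for ``loose'' and ``tight'' dense sets, finds special
vertices (``saviors'') in each, and analyzes a random coloring with the
inequalities of Talagrand and Azuma. It needs $\Delta_b\ge2^{\Omega(b^2)}$, and
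its authors remark that a linear bound seems out of reach with their approach.

\subsection*{What is new}
Our proof uses none of this machinery, and it assumes no coloring theorem, not
even Reed's. It gives the following stronger statement.

\begin{theorem}\label{thm:main}
Let $\eps=10^{-30}$ and let $k$ be a sufficiently large integer. If $D$ is a
digraph with digon graph $G$ such that
\[
 \dt(D)^2\le(1+\eps)k^2\qquad\text{and}\qquad\Delta(G)+\omega(G)\le2k,
\]
then $\dic(D)\le k$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:KP}, with $\Delta_b=O(|b|+1)$]
Put $k=\lfloor\dt(D)\rfloor-b$. Since $\Delta(G)\le\dt(D)$, integrality gives
$\Delta(G)\le k+b$ and $\omega(G)\le k-b$. If $\dt(D)/(|b|+1)$ exceeds a
suitable absolute constant, then $k$ is large and
$\dt(D)<k+b+1\le(1+\eps/3)k$. So Theorem~\ref{thm:main} applies.
\end{proof}

\subsection*{The idea}
We group the nearly complete parts of $D$ into \emph{blocks}, which have at most
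$k$ vertices after some pairs are identified. A random partial coloring with
$k/100$ colors puts many repeated colors in the out-neighborhoods of the
remaining vertices, so these can be colored greedily at the end.

The main saving is that the blocks need no repeated colors from the random step.
They can be colored by an exchange argument, provided that every block can still
use each of the first $k/100$ colors. We build this condition into the
uncoloring rule, so it holds for every outcome of the random step.

\subsection*{Sources of the ingredients}
The division into sparse and dense parts follows \cite{Reed,HKPP}, and pairs are
also identified in \cite{KP26}. The degree reduction in
Section~\ref{sec:blocks} and rule (R1) come from \cite{HM,KP25}. Rule (R2) adapts
a rounding rule of Chekuri, Quanrud and Torres \cite{CQT} for packing integer
programs. Lemma~\ref{lem:IT} is an argument of Alon \cite{Alon}. The exchange in
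Section~\ref{sec:finish} is the strong coloring argument of Aharoni, Berger and
Ziv \cite{ABZ}, which builds on Haxell \cite{Hax} and was applied to this problem
by Rabern \cite{Rab}. We prove all of these steps in full.

We use the Local Lemma \cite{EL,AS} in the following form.
\emph{Suppose that each of finitely many events has probability at most $\rho$
and is determined by some members of a family of independent random variables.
Suppose that each event shares variables with at most $d$ of the events, itself
included. If $e\rho d\le1$, then with positive probability none of the events
occurs.}

We also use freely that an acyclic set stays acyclic when we add a vertex that
has no out-neighbor in it, or no in-neighbor in it.

\section{Blocks}\label{sec:blocks}

The hypothesis on $\Delta(G)+\omega(G)$ is used only through the next lemma.

\begin{lemma}\label{lem:pairs}
Let $F$ be a graph on $k+r$ vertices, where $1\le r\le k/3$. If
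$\Delta(F)+\omega(F)\le2k$, then $F$ has $r$ disjoint pairs of nonadjacent
vertices.
\end{lemma}

\begin{proof}
Take a largest family of disjoint nonadjacent pairs, and suppose it has $\nu<r$
pairs. The unpaired vertices form a clique $L$ of size $k+r-2\nu>2\nu$. So we
can choose $y\in L$ such that no paired vertex has $y$ as its only non-neighbor
in $L$. Let $u_1,\dots,u_s$ be the non-neighbors of $y$, and let $u_j'$ be the
partner of $u_j$. Each $u_j$ has at least two non-neighbors in $L$.

Each $u_j'$ is adjacent to all of $L$, since otherwise we could pair $u_j$ and
$u_j'$ with distinct vertices of $L$ and enlarge the family. In particular, the
$s$ pairs $u_ju_j'$ are distinct. Any two vertices $u_j',u_l'$ are adjacent,
since otherwise we could replace $u_ju_j'$ and $u_lu_l'$ by $u_j'u_l'$, $u_jy$
and $u_lx$ for some $x\in L\setminus\{y\}$. So $L\cup\{u_1',\dots,u_s'\}$ is a
clique, and
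\[
 \Delta(F)+\omega(F)\ge d_F(y)+|L|+s=(k+r-1)+(k+r-2\nu)>2k,
\]
a contradiction.
\end{proof}

From now on $\eta=10^{-6}$, so that $\eps=\eta^5$. Let $k$ be large, and let $D$
be a counterexample to Theorem~\ref{thm:main} for this $k$ with fewest vertices.
Every in- and out-degree is at least $k$, since a vertex of smaller in- or
out-degree could be colored last. Hence every in- and out-degree is at most
$(1+\eps)k$. We make no further use of minimality.

A \emph{core} is a nonempty set $C$ of at most $k$ vertices such that $G[C]$ has
minimum degree at least $(1-\eta)k$. Let $C_1,\dots,C_t$ be a maximal family of
disjoint cores, possibly with $t=0$. Let $X_i\supseteq C_i$ be the set of
vertices with at least $0.8k$ out-neighbors in $C_i$. The sets $X_i$ are
disjoint by the degree bound. A vertex of $C_i$ has at most $2\eta k$
in-neighbors and at most $2\eta k$ out-neighbors outside $C_i$. Counting the
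arcs that enter $C_i$ gives
\[
 |X_i|\le k+\frac{2\eta k^2}{0.8k}\le k+3\eta k.
\]

Whenever $|X_i|>k$, apply Lemma~\ref{lem:pairs} to $G[X_i]$ to get $|X_i|-k$
disjoint pairs, none forming a digon. Identify each pair to one vertex, delete
loops and duplicate arcs, and call the resulting digraph $H$. \emph{It suffices
to dicolor $H$ with $k$ colors.} Indeed, no directed cycle of $D$ lies within a
pair, so the image of such a cycle contains a directed cycle of $H$.

The \emph{block} $B_i$ is the image of $X_i$ in $H$. Let $K_i$ be the set of
unpaired vertices of $C_i$, and let $S$ be the set of vertices in no block. Note
that $H[S]=D[S]$ and $|C_i\setminus K_i|\le6\eta k$. From now on, degrees and
neighborhoods refer to $H$. The construction gives the following.
\begin{itemize}
\item[(B1)] $K_i\subseteq B_i$ and $0.99k\le|K_i|\le|B_i|\le k$.
\item[(B2)] A vertex of $K_i$ has at most $8\eta k$ in-neighbors and at most
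$8\eta k$ out-neighbors outside $K_i$.
\item[(B3)] A vertex of $B_i$ has at least $0.7k$ out-neighbors in $K_i$ and at
most $0.41k$ outside $K_i$.
\item[(B4)] A vertex outside $B_i$ has at most $0.8k$ out-neighbors in $K_i$.
\item[(B5)] All in- and out-degrees are at most $3k$. Vertices of $S$ have
out-degree at most $(1+\eps)k$.
\end{itemize}
The last bound in (B3) allows for identified pairs, as
$2(0.2+\eps+6\eta)\le0.41$. Property (B4) holds in $S$ by the definition of
$X_i$, and in the other blocks by (B3).

Write $a_i(z)=|N^+(z)\cap K_i|$. By (B1) and (B5),
\begin{equation}\label{eq:sums}
 \sum_i a_i(z)\le3k\quad\text{for each $z$},\qquad
 \sum_z a_i(z)\le3k^2\quad\text{for each $i$}.
\end{equation}
Call $z$ \emph{$i$-heavy} if $a_i(z)\ge k/20$. A vertex is $i$-heavy for at most
$60$ indices $i$. By (B2), at most $160\eta k$ vertices outside $K_i$ are
$i$-heavy. Two distinct vertices \emph{clash} if they form a digon or are both
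$i$-heavy for some $i$. The pairs that do not clash will supply the repeated
colors.

\begin{lemma}\label{lem:sparse}
Let $v\in S$ and $U\subseteq N^+(v)$, with $(1-\eta/4)k\le|U|\le k$. Then $U$
contains at least $\eta^2k^2/32$ non-clashing pairs.
\end{lemma}

\begin{proof}
Suppose not. Then at most $\eta k/4$ vertices of $U$ lie in $\eta k/4$ or more
of these pairs. Delete them. In the remaining set $Q\ne\varnothing$, every vertex
clashes with at least $(1-3\eta/4)k-1\ge(1-\eta)k$ others.

First, $Q$ misses every $K_i$. A vertex of $K_i$ is $j$-heavy only for $j=i$, by
(B2), so it clashes with at most $8\eta k+160\eta k$ vertices outside $K_i$. If
it belonged to $Q$, we would have $a_i(v)\ge|Q\cap K_i|\ge(1-169\eta)k$, contrary
to (B4).

Second, no $u\in Q$ is $i$-heavy for any $i$. Since $Q$ misses all the sets
$K_j$, such a vertex would have at most $0.96k$ out-neighbors in $Q$: use (B3)
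if $u$ lies in a block, and $(1+\eps)k-k/20\le0.96k$ if $u\in S$. It would
therefore clash with at most $0.96k+60\cdot160\eta k<0.97k$ vertices of $Q$,
which is too few.

It follows from (B3) that $Q\subseteq S$, and all clashes in $Q$ are digons. So
$Q$ is a core disjoint from $C_1,\dots,C_t$, contrary to maximality.
\end{proof}

\section{The random step}

Put $m=\lfloor k/100\rfloor$.

\begin{lemma}\label{lem:random}
There are disjoint acyclic sets $I_1,\dots,I_m$ in $H$ with the following
properties.
\begin{itemize}
\item[(a)] Each $I_\gamma$ contains at most one vertex of each block $B_i$. If it
contains none, then at most $0.9k$ vertices of $K_i$ have an in-neighbor in
$I_\gamma$.
\item[(b)] For each $v\in S$ with $d^+(v)\ge k$, more than $\eps k$ of the sets
$I_\gamma$ contain at least two out-neighbors of $v$.
\end{itemize}
\end{lemma}

\begin{proof}
In each of $m$ rounds, every vertex independently tosses a coin that shows heads
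with probability $p=\eta/k$. Let $A_\gamma$ be the set of vertices whose first
head comes in round $\gamma$. Let $I_\gamma$ consist of those $z\in A_\gamma$
that satisfy both of these rules:
\begin{itemize}
\item[(R1)] $z$ has no in-neighbor in $A_\gamma$, or no out-neighbor in
$A_\gamma$;
\item[(R2)] for every $i$, the sum of $a_i(x)$ over all
$x\in A_\gamma\setminus\{z\}$ with $a_i(x)\le a_i(z)$ is at most $k/10$.
\end{itemize}
The sets $I_\gamma$ are disjoint, and they are acyclic by (R1).

Property (a) holds for every outcome. If $I_\gamma\ne\varnothing$, apply (R2) to
a vertex $z\in I_\gamma$ that maximizes $a_i$. The other vertices of $I_\gamma$
send at most $k/10$ arcs to $K_i$ in total, so by (B3) none of them lies in
$B_i$. If also $z\notin B_i$, then $I_\gamma$ sends at most $0.9k$ arcs to $K_i$,
by (B4).

For (b), fix $v\in S$ with $d^+(v)\ge k$, and a set $T$ of $k$ out-neighbors of
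$v$. Call round $\gamma$ \emph{good} if $|I_\gamma\cap T|\ge2$, or if more than
$\eta k/4$ vertices of $T$ lie in $A_1\cup\dots\cup A_{\gamma-1}$.

\smallskip\noindent\emph{One round.}
We claim that, given any $A_1,\dots,A_{\gamma-1}$, round $\gamma$ is good with
probability at least $q=\eta^4/64$. Let
$U=T\setminus(A_1\cup\dots\cup A_{\gamma-1})$. We may assume that
$|U|\ge(1-\eta/4)k$. Take a non-clashing pair $u,w\in U$ and condition further
on $u,w\in A_\gamma$, an event of probability $p^2$.

By (B5), at most $13k$ vertices lie in $U$ or are adjacent to $u$ or $w$. With
probability at least $1-13\eta$, none of them except $u$ and $w$ lies in
$A_\gamma$. In that case $A_\gamma\cap U=\{u,w\}$, and both vertices satisfy (R1)
because they do not form a digon.

Now consider the sum in (R2) for a vertex $z\in\{u,w\}$ and an index $i$. The
other vertex of the pair contributes less than $k/20$, because $u$ and $w$ are
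not both $i$-heavy. The rest of the sum, $Y$, is a sum of independent terms in
$[0,a_i(z)]$. By \eqref{eq:sums},
\[
 \EE Y\le3k^2p=3\eta k,\qquad
 \operatorname{Var}Y\le a_i(z)\,\EE Y\le3\eta k\,a_i(z).
\]
Chebyshev's inequality gives
\[
 \PP(Y>k/20)\le\frac{3\eta k\,a_i(z)}{(k/25)^2}=1875\,\eta\,\frac{a_i(z)}k .
\]
Sum this over $i$ and both choices of $z$, using \eqref{eq:sums}. The probability
that $u$ or $w$ violates (R2) is at most $11250\eta$.

Since $13\eta+11250\eta<1/2$, the event
$A_\gamma\cap U=\{u,w\}\subseteq I_\gamma$ has probability at least $p^2/2$,
given the earlier rounds. These events are disjoint for different pairs. By
Lemma~\ref{lem:sparse}, the round is good with probability at least
$(\eta^2k^2/32)(p^2/2)=q$, as claimed.

\smallskip\noindent\emph{All rounds.}
Let $Z$ be the number of good rounds, and let $R=|T\cap(A_1\cup\dots\cup A_m)|$.
If (b) fails at $v$, then $Z\le\eps k$ or $R>\eta k/4$. The claim gives
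$\EE\,2^{-Z}\le(1-q/2)^m\le e^{-50\eps k}$, and independence gives
$\EE\,2^R\le(1+mp)^k\le e^{\eta k/100}$. By Markov's inequality,
\[
 \PP(\text{(b) fails at }v)\le
 2^{\eps k}e^{-50\eps k}+2^{-\eta k/4}e^{\eta k/100}\le2e^{-\eps k}.
\]

Any two vertices of $K_i$ have a common out-neighbor, by (B1) and (B3). So two
vertices $x,z$ with $a_i(x),a_i(z)>0$ are at distance at most $4$ in the
underlying graph of $H$. Failure at $v$ is therefore determined by the coins of
the vertices within distance $5$ of $v$. It shares coins with at most
$(6k+1)^{10}$ failure events. Since $k$ is large, the Local Lemma gives an
outcome that satisfies (b).
\end{proof}

\section{Completing the coloring}\label{sec:finish}

\begin{lemma}\label{lem:IT}
Let $J\subseteq\{1,\dots,t\}$, and for each $i\in J$ let $W_i\subseteq K_i$ have
at least $k/20$ vertices. Then there are vertices $x_i\in W_i$, for $i\in J$, no
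two of which are joined by an arc.
\end{lemma}

\begin{proof}
Choose the $x_i\in W_i$ uniformly and independently. For each arc between two
different sets $W_i$, the event that both its ends are chosen has probability at
most $400/k^2$. By (B1) and (B2), each $W_i$ meets at most $16\eta k^2$ such
arcs. So each event shares a variable with at most $32\eta k^2$ events. As
$e\cdot400\cdot32\eta<1$, the Local Lemma applies.
\end{proof}

Give color $\gamma$ to the set $I_\gamma$ from Lemma~\ref{lem:random}, for
$\gamma=1,\dots,m$. We extend this to a dicoloring of $H$ with $k$ colors in
three steps.

\smallskip\noindent\textbf{Step 1: put each of the first $m$ colors on every block.}
Treat $\gamma=1,\dots,m$ in turn. For each block $B_i$ that misses $I_\gamma$,
let $W_i$ be the set of uncolored vertices of $K_i$ with no in-neighbor in
$I_\gamma$. Throughout this step each color occurs at most once in each block, so
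Lemma~\ref{lem:random}(a) gives
\[
 |W_i|\ge0.99k-m-0.9k\ge k/20.
\]
Give color $\gamma$ to the vertices $x_i$ from Lemma~\ref{lem:IT}. They have no
in-neighbors in their color class, so the class stays acyclic.

Each block now has exactly $m$ colored vertices. Its uncolored part $B_i'$
therefore has at most $k-m$ vertices.

\smallskip\noindent\textbf{Step 2: color the rest of the blocks.}
Consider the partial dicolorings of $\bigcup_iB_i'$ that use the colors
$m+1,\dots,k$ and repeat no color within any $B_i'$. Take one that colors as many
vertices as possible. Suppose that some $v\in B_j'$ is uncolored. Then some color
$\gamma\in\{m+1,\dots,k\}$ is missing from $B_j'$.

Let $J$ be the set of indices $i$ such that $B_i'$ has a vertex $w_i$ of color
$\gamma$. For $i\in J$, obtain $W_i$ from $K_i\cap B_i'$ by deleting the
out-neighbors of $v$, and every vertex whose color occurs on
$N^+(w_i)\setminus B_i$. Since $i\ne j$ and no color is repeated in $B_i'$,
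property (B3) gives
\[
 |W_i|\ge0.99k-m-0.41k-0.41k\ge k/20.
\]
Take vertices $x_i\in W_i$ from Lemma~\ref{lem:IT}. Exchange the colors of $x_i$
and $w_i$ for all $i\in J$; if $x_i$ was uncolored, then $w_i$ becomes uncolored.
Then give $v$ the color $\gamma$. One more vertex is now colored, and still no
color is repeated within any $B_i'$.

We check that all classes remain acyclic. The class of $\gamma$ is
$\{v\}\cup\{x_i:i\in J\}$. There are no arcs between the $x_i$, and none from $v$
to an $x_i$, so this class is acyclic. The class of any other color $\beta>m$
consists of a set $O$ of vertices that kept the color $\beta$ and a set $O'$ of
vertices $w_i$ that received it. Each of these sets lies in an old color class,
so each is acyclic. If $w_i\in O'$, then $O$ misses $B_i$, where only $x_i$ had
color $\beta$. Also $O$ misses $N^+(w_i)\setminus B_i$, by the choice of $W_i$.
So no arc goes from $O'$ to $O$, and $O\cup O'$ is acyclic.

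This contradicts maximality. Hence all the blocks are fully colored.

\smallskip\noindent\textbf{Step 3: color $S$.}
Give each uncolored $v\in S$ in turn a color that does not occur on $N^+(v)$.
Such a color clearly exists if $d^+(v)<k$. Otherwise, by (B5) and
Lemma~\ref{lem:random}(b), fewer than $(1+\eps)k-\eps k=k$ colors occur on
$N^+(v)$.

\smallskip
Thus $H$, and hence $D$, has a dicoloring with $k$ colors. This proves
Theorem~\ref{thm:main}.\qed

\end{document}
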